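# Vacuum instability in constant inhomogeneous electric fields near criticality. Exact threshold laws for inverse-square and general potential steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate differential and total mean numbers of pairs created by an $x$-electric potential step whose magnitude $\mathbb U$ tends to $2m$. Leading asymptotics, including amplitudes, are proved for Dirac and Klein-Gordon particles, in any dimension $d$ and at any field strength, without assuming exact solvability. The universal law $N^{\rm cr}\propto(\mathbb U-2m)^{1+d/2}$ holds if and only if $\int x^2|E(x)|dx<\infty$. For fields decaying as $|x|^{-3}$ we find the exact, continuously varying critical exponent. For regular fields of slower decay the differential numbers are asymptotically a constant multiple of the tunneling exponential, uniformly in the Klein zone. For the inverse-square field the constant is obtained in closed form. We also correct the scalar solutions and the critical law reported earlier for that field.

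**Keywords:** Particle creation, Schwinger effect, Klein zone, critical behavior, Dirac and Klein-Gordon equations.

## 1 Introduction

It has been known since the works of Klein and Sauter [1] that a static electric field makes the vacuum unstable once the work $\mathbb U$ that it can do on an electron exceeds $2m$. For fields depending on one coordinate, the $x$-electric potential steps, Nikishov [2] related the effect to a scattering problem, and Gavrilov and Gitman [3] gave its field-theoretical formulation. The exactly solved cases include the Sauter field [2,3], the field of a capacitor, exponential steps and an asymmetric analytic step [4]. Kinetic equations suited to numerical work with other profiles were derived recently [5].

Adorno, Gavrilov and Gitman [6] added the inverse-square field to this list. From its sharp-gradient limit they concluded that near criticality the total number of pairs follows the universal law

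$$N^{\rm cr}\propto\delta^{1+d/2},\qquad \delta=1-\gamma^2,\qquad\gamma=2m/\mathbb U .\tag{1}$$

The closest general results are those of Gies and Torgrimsson on fields with tails $E\propto|x|^{-s}$. In Ref. [7] they classified the scaling laws semiclassically, that is, for weak fields, and discovered essential scaling for $s<3$. In Ref. [8] they derived (1) by asymptotic matching for $d=4$, $s>3$ and any field strength. They also treated $s=3$ for weak fields, found in a separate analysis that $s=2$ scales differently, and argued that (1) extends to strong fields with $2<s<3$. Pimentel, Polyakov and Tarnopolsky [9] obtained (1) from an expansion in the asymptotic momenta, provided that its first coefficient is nonzero.

In this article we treat fast and slow tails at arbitrary field strength and prove the following.

1. Law (1) holds if and only if the field has a finite second moment, Eq. (26).
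2. If $|x|^3E(x)$ has finite limits as $x\to\mp\infty$, the critical exponent is $d/2+\nu_{\rm L}+\nu_{\rm R}$, where $\nu_{\rm L/R}^2=1/4+m\lim|x|^3eE(x)$. The full asymptotics is Eq. (24).
3. For regular slower tails, the tunneling formula is asymptotically exact up to one constant, which we determine, Eqs. (29) and (31).

In particular, neither the inverse-square field nor any field with $2<s\le3$ obeys (1) as $\delta\to0$, however strong it is.

These laws have nonrelativistic relatives. They are Wigner's threshold laws, the first-moment condition of one-dimensional scattering theory, Yafaev's asymptotics for slowly decreasing potentials, and the results on $r^{-2}$ barriers [10]. Here two thresholds are approached at once, the effective potential depends on the energy, and the estimates must hold over the whole Klein zone.

In Sec. 2 we factorize the mean numbers into contributions of the two tails. The threshold laws are derived in Sec. 3 and applied to inverse-power fields in Sec. 4. Section 5 compares them with known limits, and Sec. 6 contains concluding remarks. Turning-point estimates and the integration over the Klein zone are placed in Appendices A and B.

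## 2 Solutions of wave equations near criticality

### 2.1 Potential steps and the Klein zone

We set $\hbar=c=m=1$. The potential energy of an electron is $U(x)$, with $U'=eE$ and $U_{\rm L/R}=U(\mp\infty)$. Criticality is approached along a family

$$U(x)=\gamma^{-1}U_*(x/\ell),\qquad \ell=1+O(\delta),\qquad U_*(\pm\infty)=\pm1 .\tag{2}$$

For example, $\ell=1$ fixes the width of the field and $\ell=1/\gamma$ fixes its amplitude. The function $U_*$ is continuous and piecewise $C^1$. We assume that *either $E\ge0$ everywhere, or $|U_*|<1$ everywhere and $E\ge0$ for large $|x|$*.

We choose the origin so that $|U_*(0)|<1$ and describe the two sides $j={\rm L,R}$ by

$$V_{\rm L}(r)=1+U_*(-r),\qquad V_{\rm R}(r)=1-U_*(r),\qquad r=|x|/\ell .\tag{3}$$

Then $V_j\ge0$, $V_j(0)>0$, $\sup V_j<2$, and $V_j$ decreases to zero at large $r$.

States are labeled by the energy $p_0$, the transverse momentum $\mathbf p_\perp$ and the spin, collectively denoted by $n$. With $\pi_\perp=\sqrt{1+\mathbf p_\perp^2}$, put

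$$\alpha=\ell/\gamma,\quad\mu=\gamma\pi_\perp,\quad\epsilon_{\rm L}=\gamma(p_0-U_{\rm L}-\pi_\perp),\quad\epsilon_{\rm R}=\gamma(U_{\rm R}-p_0-\pi_\perp).\tag{4}$$

The Klein zone $\Omega_3$ is the range $\epsilon_{\rm L},\epsilon_{\rm R}>0$. In it $\epsilon_{\rm L}+\epsilon_{\rm R}=2(1-\mu)\le2\delta$. The asymptotic momenta are $|p^j|=\sqrt{(p_0-U_j)^2-\pi_\perp^2}$.

We take from the general theory [3], as used in Ref. [6], the formulas

$$N_n^{\rm cr}=|g({}_-|^+)|^{-2},\qquad N^{\rm cr}=\mathcal N\int_{\Omega_3}N^{\rm cr}_n\,dp_0\,d\mathbf p_\perp,\qquad \ln P_v=\kappa\sum_{n\in\Omega_3}\ln(1-\kappa N_n^{\rm cr}).\tag{5}$$

Here $g({}_-|^+)$ is the inner product, on a hyperplane $x={\rm const}$, of the unit-current solutions with momenta $-|p^{\rm L}|$ at $x\to-\infty$ and $+|p^{\rm R}|$ at $x\to+\infty$. The prefactor is $\mathcal N=J_{(d)}V_\perp T/(2\pi)^{d-1}$, where $J_{(d)}$ counts spin states, $V_\perp$ is the transverse volume and $T$ the duration. Finally, $P_v$ is the vacuum-to-vacuum probability, with $\kappa=+1$ for Fermions and $-1$ for Bosons.

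In the variables $u_j=(1+\mu)\epsilon_j/(2\delta)$ and $\mathbf q=\gamma\mathbf p_\perp/\sqrt\delta$, the Klein zone does not depend on $\delta$:

$$u_{\rm L}+u_{\rm R}+\mathbf q^2=1,\qquad u_j>0,\qquad dp_0\,d\mathbf p_\perp=\delta^{d/2}[1+O(\delta)]\,du_{\rm L}d\mathbf q .\tag{6}$$

Below, $\sim$ means that a ratio tends to one, and $\lesssim$ denotes an inequality up to a constant independent of $\delta$ and $n$. Limits $\delta\to0$ are taken along arbitrary sequences of points of $\Omega_3$, so they are uniform in $\Omega_3$.

### 2.2 Solutions with left and right asymptotics

For each spin state the Dirac equation reduces to

$$\partial_xf_1=(\pi_\perp+p_0-U)f_2,\qquad\partial_xf_2=(\pi_\perp-p_0+U)f_1 .$$

For the Klein-Gordon equation $\partial_x^2\varphi=[\pi_\perp^2-(p_0-U)^2]\varphi$ we put $f_1=\varphi$ and $f_2=\gamma\,\partial_x\varphi/2$. In both cases the inner product of solutions $f$ and $\tilde f$ is proportional to $\bar f_1\tilde f_2-\bar f_2\tilde f_1$.

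For $x<0$ write $(f_1,f_2)=(F,-G)$. For $x>0$ write $(f_1,f_2)=(G,F)$ for Fermions and $(F,G)$ for Bosons. Omitting the index $j$, we obtain on both sides

$$F'=aG,\qquad G'=bF,\qquad r\ge0,\tag{7}$$

where the prime denotes $d/dr$ and

$$\begin{array}{lll}a=\alpha(2\mu+\epsilon-V),& b=\alpha(V-\epsilon),&\text{Fermi},\\[2pt] a=2\alpha,& b=\tfrac12\alpha(V-\epsilon)(2\mu+\epsilon-V),&\text{Bose}.\end{array}\tag{8}$$

Let $\rho=-b/a$ and $\tau=\sqrt{\rho(\infty)}=\sqrt{\epsilon/2}\,[1+O(\delta)]$. The coefficients have bounded variation. By Levinson's theorem [11] there is a solution, unique up to a constant phase, such that

$$F=\exp\Big(i\int^r\!\sqrt{-ab}\,dr\Big)[1+o(1)],\qquad G=i\tau F+o(1),\qquad r\to\infty .\tag{9}$$

This is the solution entering (5), with the usual distortion of the phase by a long-range tail. From now on $(F,G)$ denotes this solution. Its current ${\rm Im}(\bar FG)=\tau$ is conserved, so $F$ and $G$ never vanish. Define

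$$z=-G/F,\qquad z'=az^2-b,\qquad y=-{\rm Im}\,z(0)=\tau/|F(0)|^2 .\tag{10}$$

Evaluating the inner product at $x=0$ gives the exact representation

$$N_n^{\rm cr}=\frac{4y_{\rm L}y_{\rm R}}{|D|^2},\qquad D=\begin{cases}1+\bar z_{\rm L}(0)z_{\rm R}(0),&\text{Fermi},\\ \bar z_{\rm L}(0)+z_{\rm R}(0),&\text{Bose}.\end{cases}\tag{11}$$

### 2.3 An inequality for the solutions

For small $\delta$ the function $a$ lies between positive constants. There is a turning point $r_\epsilon$ such that $b>0$ for $r<r_\epsilon$, while $\rho$ is nonnegative and nondecreasing for $r\ge r_\epsilon$.

Consider first $r\ge r_\epsilon$. The function $H=|G|^2+\rho|F|^2$, of the type used in the Sonin-Pólya theorem, satisfies $H'=\rho'|F|^2$ and $H(\infty)=2\tau^2$. Let $P\le1$ be the infimum of $|F|^2$ in this region. Then

$$|G|^2\le2\tau^2-P(\tau^2-\rho)-\rho|F|^2\le(2-P)\tau^2 .\tag{12}$$

If $P<1$, the infimum is attained at a finite point. There $\tau^2\le|F|^2|G|^2\le P(2-P)\tau^2<\tau^2$, which is impossible. Hence

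$$|F|\ge1,\qquad|G|\le\tau,\qquad r\ge r_\epsilon .\tag{13}$$

This is related to the known fact that a monotone profile reflects less than a sharp one [12].

To continue under the barrier, replace $b$ in (7) by $b_+=\max(b,0)$. Let $(C,\tilde C)$ be the real solution of this modified system that equals $(1,0)$ for $r\ge r_\epsilon$. Integrating inwards, we see that $\tilde C\le0$, that $C\ge1$ is nonincreasing, and that

$$C(r_1)\ge C(r_2)\Big[1+(\inf a)\int_{r_1}^{r_2}(r-r_1)\,b_+(r)\,dr\Big],\qquad r_1<r_2 .\tag{14}$$

The function $z_C=-\tilde C/C$ satisfies $z_C'=az_C^2-b_+$. At its maximum on $[r,\infty)$ we have $z_C'\le0$, so

$$0\le z_C(r)\le\sup_{[r,\infty)}\sqrt{b_+/a},\qquad z_C(0)\le z_C(r)+\int_0^rb_+\,dr .\tag{15}$$

For $r\le r_\epsilon$ the Wronskian $GC-F\tilde C$ is constant and equals $G(r_\epsilon)$. The function $Z=F/[C\,G(r_\epsilon)]$ therefore has the real derivative $a/C^2$. Its imaginary part is constant, and (13) gives $|{\rm Im}\,Z|=\tau/|G(r_\epsilon)|^2\ge1/\tau$. Since $z-z_C=-1/(C^2Z)$, we arrive at

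$$|z(r)-z_C(r)|\le\frac{\tau}{C(r)^2}.\tag{16}$$

By (13) this also holds for $r\ge r_\epsilon$. In particular, ${\rm Re}\,z\ge-\tau$ everywhere and $y\le\tau/C(0)^2$. No rate of decay of the field has been used.

### 2.4 Threshold solutions

Let $a_*,b_*$ be the coefficients (8) at $\alpha=\mu=1$, $\epsilon=0$. Since $b_*\ge0$, a nonzero solution of this threshold system whose first component vanishes at $r=0$ grows at least linearly. So there is at most one solution with a bounded first component $\phi$ and $\phi(0)=1$. We write it as $(\phi,-\zeta\phi)$.

As $\delta\to0$, we have $(a,b_+)\to(a_*,b_*)$ uniformly, and $z_C(0)$ stays bounded by (15). Every limit point of $C(r)/C(0)$ is a nonnegative, nonincreasing threshold solution. Thus $\phi$ exists and is the only limit point. It is positive, because both components would vanish at a zero of $\phi$. By (16) and continuous dependence on initial data,

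$$z(r)\to\zeta(r),\qquad F(r)/F(0)\to\phi(r)\qquad\text{for each fixed }r .$$

Positivity of $\phi$ forces the nonincreasing function $\zeta\phi$ to vanish at infinity. Therefore

$$\zeta(r)\phi(r)=\int_r^\infty b_*\phi\,dr,\qquad\phi(r)=\phi(\infty)+\int_r^\infty a_*\zeta\phi\,dr .\tag{17}$$

The first relation gives $\zeta(0)>0$. Together they show that $\phi(\infty)>0$ if and only if $\int_0^\infty rV\,dr<\infty$. Necessity follows from $\phi\ge\phi(\infty)$. Conversely, if the integral converges, then $\phi(r)\le\phi(\infty)+\phi(r)/2$ for large $r$.

## 3 Pair creation in the Klein zone

Substituting these limits in (11), we find for every step of Sec. 2.1

$$N_n^{\rm cr}\sim\frac{4y_{\rm L}y_{\rm R}}{D_*^2},\qquad D_*=\begin{cases}1+\zeta_{\rm L}(0)\zeta_{\rm R}(0),&\text{Fermi},\\ \zeta_{\rm L}(0)+\zeta_{\rm R}(0),&\text{Bose}.\end{cases}\tag{18}$$

Since $D_*>0$, threshold resonances do not occur. Since $y_j\le\tau_j$, we have $N_n^{\rm cr}=O(\delta)$, and (5) gives

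$$2\,{\rm Im}\,S_{\rm eff}=-\ln P_v=N^{\rm cr}[1+O(\delta)] .$$

Each formula for $N^{\rm cr}$ below is thus also a formula for the imaginary part of the effective action. It remains to calculate $y$ for one tail.

### 3.1 Fast tails

Suppose that

$$r^2V(r)\to c\in[0,\infty),\qquad\text{and put}\quad\nu=\sqrt{1/4+2c}.\tag{19}$$

No rate of convergence is required.

We begin with the threshold solution. The limit of (15) gives $\zeta\lesssim1/(1+r)$. The functions $\phi(RX)/\phi(R)$ of $X$ therefore have bounded initial data at $X=1$. As $R\to\infty$, each limit point solves $f_{XX}=2cf/X^2$, equals one at $X=1$, and is bounded for $X\ge1$. Hence

$$\phi(RX)/\phi(R)\to X^{1/2-\nu},\qquad2R\,\zeta(R)\to\nu-1/2 .\tag{20}$$

Next fix $0<\sigma<1$ and divide the half-line at $R=\sigma/\tau$. In the variable $X=\tau\int_0^ra\,dr$, system (7) becomes $F_{XX}+(1-v)F=0$ with $v=1-\rho/\tau^2$. Up to a phase,

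$$F(X)=e^{iX}+\int_X^\infty\sin(X'-X)\,v(X')F(X')\,dX' .$$

As $\delta\to0$, we have $X(R)\to2\sigma$, and (8) and (19) give $X^2v\to2c$ uniformly for $X\ge\sigma$. The Volterra series and its derivative therefore converge to those of $\mathcal H(X)=\sqrt{\pi X/2}\,H_\nu^{(1)}(X)$, up to a phase. Thus

$$|F(R)|\to|\mathcal H(2\sigma)|,\qquad2Rz(R)\to-2\sigma\,\mathcal H'(2\sigma)/\mathcal H(2\sigma).\tag{21}$$

As $\sigma\to0$, the first limit is asymptotic to $\pi^{-1/2}\Gamma(\nu)\sigma^{1/2-\nu}$ and the second tends to $\nu-1/2$ [13].

For $r\le R$ the difference $h=z-\zeta$ obeys

$$h'-a(z+\zeta)h=(a-a_*)\zeta^2-(b-b_*)=O\big(\epsilon+\delta(1+r)^{-2}\big).$$

Because ${\rm Re}(z+\zeta)\ge-\tau$ and $\tau R<1$, the integrating factor for inward integration is bounded. It follows that $|h(r)|\lesssim|h(R)|+\epsilon R+\delta/(1+r)$, with a constant independent of $\sigma$. Integrating once more,

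$$\Big|\ln\Big|\frac{F(0)\phi(R)}{F(R)}\Big|\Big|\le\int_0^R|az-a_*\zeta|\,dr\lesssim R|h(R)|+\sigma^2+\delta\ln\frac1\epsilon .\tag{22}$$

Let first $\delta\to0$ and then $\sigma\to0$. By (20) and (21), $R|h(R)|$ vanishes in this double limit, and $\phi(R)/\phi(1/\tau)$ may be replaced by $\sigma^{1/2-\nu}$. The powers of $\sigma$ cancel, and (10) yields

$$y=Y(\epsilon)\exp\Big[o(1)+O\Big(\delta\ln\frac1\epsilon\Big)\Big],\qquad Y(\epsilon)=\frac{\pi}{\Gamma(\nu)^2}\sqrt{\frac\epsilon2}\;\phi^2\Big(\sqrt{\frac2\epsilon}\Big).\tag{23}$$

Now let both tails satisfy (19). By (20), $y_j/Y_j(\delta)\to u_j^{\nu_j}$ at each point of the domain (6). Since $\phi_j$ is nonincreasing, (23) also gives $y_j/Y_j(\delta)\lesssim u_j^{1/4}$. Dominated convergence reduces (5) to a Dirichlet integral, with the result

$$N^{\rm cr}\sim\mathcal N\,\frac{4\pi^{d/2-1}\,\Gamma(1+\nu_{\rm L})\Gamma(1+\nu_{\rm R})}{D_*^2\,\Gamma(1+d/2+\nu_{\rm L}+\nu_{\rm R})}\;\delta^{d/2}\,Y_{\rm L}(\delta)Y_{\rm R}(\delta).\tag{24}$$

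Equation (20) implies $\ln\phi(R)/\ln R\to1/2-\nu$. The exact critical exponent is therefore

$$\lim_{\delta\to0}\frac{\ln N^{\rm cr}}{\ln\delta}=\frac d2+\nu_{\rm L}+\nu_{\rm R}.\tag{25}$$

### 3.2 Criterion for the universal law

Suppose that $\int rV_j\,dr$ is finite for both tails. Monotonicity then gives $r^2V_j\to0$, so (24) applies with $\nu_j=1/2$. If one of the integrals diverges, (14) and Fatou's lemma give $C_j(0)\to\infty$. In that case (16) implies $N_n^{\rm cr}=o(\delta)$, while $\phi_j(\infty)=0$. In both cases

$$\lim_{\delta\to0}\frac{N^{\rm cr}}{\delta^{1+d/2}}=\mathcal N\,\frac{\pi^{d/2}}{2\,\Gamma(2+d/2)}\left[\frac{\phi_{\rm L}(\infty)\,\phi_{\rm R}(\infty)}{D_*}\right]^2 .\tag{26}$$

For a monotone tail, $\int^\infty rV\,dr$ and $\int^\infty r^2|V'|\,dr$ converge or diverge together. We conclude that *the limit (26) exists for every step of Sec. 2.1, and it is nonzero if and only if $\int x^2|E(x)|\,dx<\infty$*.

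Decay faster than $|x|^{-3}$ is thus not sufficient. For a tail $V\sim c_0/(r^2\ln r)$, Eqs. (17) and (20) give $\zeta\sim c_0/(r\ln r)$. By (24), such a tail multiplies law (1) by $[\ln(1/\delta)]^{-4c_0+o(1)}$.

Equation (25) also extends to $\nu_j=\infty$. Let $r^2V\to\infty$ on one side. For any $M$ we have $V\ge M/r^2\ge2\epsilon$ between a fixed radius and $\sqrt{M/(4\delta)}$. By (14), $C$ grows inwards by a factor of at least $1+{\rm const}\cdot M$ across each interval $[r,2r]$ in that range. As $M$ is arbitrary, $N^{\rm cr}$ vanishes faster than any power of $\delta$.

### 3.3 Slow tails

To find the precise law in the last case, assume that for large $r$ the function $V$ is $C^2$ and

$$V'<0,\qquad|V''|\lesssim\frac{|V'|}{r},\qquad\omega(R)\equiv\int_R^\infty\frac{dr}{r^{5/2}|V'|^{1/2}}<\infty .\tag{27}$$

This includes $E\propto|x|^{-s}$ with $1<s<3$, and even tails as slow as $E\propto1/(|x|\ln^2|x|)$.

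Put $S=\int_0^{r_\epsilon}\sqrt{ab}\,dr$. In Appendix A we show that, for fixed large $R$ and $\delta\to0$,

$$\frac{\tau}{|F(R)|^2}=|\rho(R)|^{1/2}\exp\Big(-2\int_R^{r_\epsilon}\!\sqrt{ab}\,dr\Big)\big[1+O(\omega(R))+o(1)\big].$$

Since $F(R)/F(0)\to\phi(R)$, it follows that $ye^{2S}=B(R)[1+O(\omega(R))+o(1)]$, where

$$B(R)=\sqrt{b_*(R)/a_*(R)}\;\phi^2(R)\exp\Big(2\int_0^R\!\sqrt{V(2-V)}\,dr\Big).$$

The quantity $ye^{2S}$ does not depend on $R$. Its upper and lower limits are finite and positive, and their ratio is $1+O(\omega(R))$ for every large $R$. So they coincide, and $B(R)$ tends to their common value:

$$y\sim Be^{-2S},\qquad B=\lim_{R\to\infty}B(R)\in(0,\infty).\tag{28}$$

Equations (18), (23) and (28) give $N_n^{\rm cr}$ for any combination of fast and slow tails. *For two slow tails, at any field strength and uniformly in the Klein zone,*

$$N_n^{\rm cr}\sim\mathcal K\exp\Big(-2\int\sqrt{\pi_\perp^2-[p_0-U(x)]^2}\,dx\Big),\qquad\mathcal K=\frac{4B_{\rm L}B_{\rm R}}{D_*^2},\tag{29}$$

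where the integral runs between the turning points.

For the total number, let $V_j\sim c_jr^{1-s}$ with $1<s<3$, and assume that this relation may be differentiated twice. Define

$$\theta=\frac{3-s}{2(s-1)},\qquad A_j=\sqrt{\frac\pi2}\,\frac{\Gamma(\theta)\,c_j^{\theta+1/2}}{\Gamma(\theta+1/2)},\qquad A=\Big(A_{\rm L}^{\frac1{1+\theta}}+A_{\rm R}^{\frac1{1+\theta}}\Big)^{1+\theta},\tag{30}$$

and $\hat u_j=(A_j/A)^{1/(1+\theta)}$. Let $S_0$ be the minimum of $S_{\rm L}+S_{\rm R}$ over $p_0$ at $\mathbf p_\perp=0$. The integration in Appendix B gives $S_0\sim A\delta^{-\theta}$ and

$$N^{\rm cr}\sim\mathcal N\mathcal K\sqrt{\frac{2\hat u_{\rm L}\hat u_{\rm R}}{1+\theta}}\Big(\frac{\pi}{2\theta A}\Big)^{\frac{d-1}2}\delta^{\frac d2+\frac{(d-1)\theta}2}\,e^{-2S_0}.\tag{31}$$

The exact $S_0$ must be kept in the exponent, because its subleading terms need not vanish.

## 4 Inverse-power electric fields

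### 4.1 Inverse-square field

The field of Ref. [6] is $E(x)=E(1+|x|/\xi_j)^{-2}$, with $j={\rm L}$ for $x<0$ and $j={\rm R}$ for $x>0$. We approach criticality at fixed $\beta_j=eE\xi_j^2$. This is the family (2) with $\ell=\gamma$, so that $\alpha=1$ and

$$V_j=\frac{\beta_j}{\hat r},\qquad\hat r=r+\frac{\xi_j}\gamma,\qquad V_j(0)=\frac{2\xi_j}{\xi_{\rm L}+\xi_{\rm R}} .\tag{32}$$

We also put $k_j=\gamma|p^j|$ and $\eta_j=\beta_j|p_0-U_j|/|p^j|$.

For any $\delta$, the Klein-Gordon equation reads $F''+(k^2-2k\eta/\hat r+\beta^2/\hat r^2)F=0$. Its solution (9) is a Whittaker function,

$$F\propto W_{-i\eta,\lambda/2}(-2ik\hat r),\qquad\lambda=\sqrt{1-4\beta^2}.\tag{33}$$

In Ref. [6] the second index is taken to be $\pm i\beta$, by setting the spin label to zero in the Dirac index. The Dirac expression, however, is valid only when that label squares to one. The substitution adds a spurious term $1/(4\hat r^2)$ to the equation.

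This term produces the logarithms in the scalar sharp-gradient formulas of Ref. [6]. Indeed, let $\beta\to0$ at fixed $V(0)$, $\gamma$ and $n$. The true potential $2k\eta/\hat r-\beta^2/\hat r^2$ has vanishing total variation on $r\ge1$ and vanishing absolute integral on $r\le1$. Hence $F'/F\to ik$. For $|p^{\rm L}|\ne|p^{\rm R}|$, Eq. (11) then tends to the ordinary Klein-step value $4|p^{\rm L}p^{\rm R}|/(|p^{\rm L}|-|p^{\rm R}|)^2$.

At threshold, as in the theory of supercritical nuclei [14], the solutions are Macdonald functions. With $w=\beta\sqrt{8/V}$, substitution in (7) shows that the bounded solutions are

$$(F_*,G_*)=\begin{cases}\big(-wK'_{2i\beta}(w),\;-2\beta K_{2i\beta}(w)\big),&\text{Fermi},\\[2pt] \big(wK_\lambda(w),\;\dfrac{2\beta}{w}\dfrac{d}{dw}[wK_\lambda(w)]\big),&\text{Bose}.\end{cases}\tag{34}$$

In both cases $\sqrt{V/2}\,F_*^2e^{2w}\to\pi\beta$ as $r\to\infty$. The action integrals are elementary. With $I=\int_{\beta/2}^{\beta/V(0)}\sqrt{2\beta/\hat r-\beta^2/\hat r^2}\,d\hat r$,

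$$S=\pi(\eta-\beta)-I+o(1)\quad(\delta\to0),\qquad\int_0^r\!\sqrt{V(2-V)}\,dr=w-\pi\beta-I+o(1)\quad(r\to\infty).$$

So (28) becomes $y\sim\pi\beta e^{-2\pi\eta}/F_*^2(0)$. Let $\mathcal W=F_{*\rm L}F_{*\rm R}+G_{*\rm L}G_{*\rm R}$ for Fermions and $\mathcal W=F_{*\rm L}G_{*\rm R}+G_{*\rm L}F_{*\rm R}$ for Bosons, all at $r=0$. Then

$$N_n^{\rm cr}\sim\frac{4\pi^2\beta_{\rm L}\beta_{\rm R}}{\mathcal W^2}\,e^{-2\pi(\eta_{\rm L}+\eta_{\rm R})}.\tag{35}$$

Here $\theta=1/2$, $A_j=\pi\beta_j/\sqrt2$ and $\eta_j=\beta_j(2\delta u_j)^{-1/2}[1+O(\delta)]$. With $\hat\beta=(\beta_{\rm L}^{2/3}+\beta_{\rm R}^{2/3})^{3/2}$, Eq. (31) takes the closed form

$$N^{\rm cr}\sim\mathcal N\,\frac{8\pi^2(\beta_{\rm L}\beta_{\rm R})^{4/3}}{\sqrt3\,\hat\beta^{2/3}\,\mathcal W^2}\Big(\frac{\sqrt2}{\hat\beta}\Big)^{\frac{d-1}2}\delta^{\frac{3d-1}4}\exp\Big(-\pi\hat\beta\sqrt{\frac2\delta}\Big).\tag{36}$$

This holds for all $\beta_j>0$ and replaces law (1) for the inverse-square field.

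### 4.2 Sharp-gradient configuration

We now find where the Fermi power law of Ref. [6] does apply. Let $\beta_j$ and $\delta$ be independently small, with $\xi_{\rm R}/\xi_{\rm L}$ fixed. The combinations $F_\pm=F\pm iG$ satisfy

$$F_\pm''+\Big(k^2-\frac{2k\eta}{\hat r}+\frac{\beta^2\pm i\beta}{\hat r^2}\Big)F_\pm=0 .$$

Hence $F_\pm\propto\hat r^{\pm i\beta}e^{ik\hat r}\,\Psi(i\eta\pm i\beta,\pm2i\beta;-2ik\hat r)$, normalized by $|F_\pm(\infty)|=1\mp\tau$. We continue these solutions to $\hat r\to0$. The confluent hypergeometric function satisfies $\Psi(a,c;Z)\sim Z^{-a}$ at infinity and $\Psi(a,c;0)=\Gamma(1-c)/\Gamma(1+a-c)$ for ${\rm Re}\,c<1$ [13]. Using also $\eta\mp\beta=\beta(1\mp\tau)^2/(2\tau)$, we get

$$\lim_{\hat r\to0}\big(|F|^2+|G|^2\big)=2\tau\,\frac{e^{2\pi\eta}-\cosh2\pi\beta}{\sinh2\pi\beta}=(1+\tau^2)\frac{e^{2\pi\eta}-1}{2\pi\eta}\,[1+O(\beta)] .$$

By (7), the logarithmic derivative of $|F|^2+|G|^2$ is at most $a+b=2\mu$ in modulus. Since $\xi/\gamma=O(\beta)$, the same estimate holds at $r=0$. Moreover, (15) with $r=1$ and (16) give $|z(0)|^2=O(\beta+\delta)$. Equation (11) then yields, uniformly in $\Omega_3$,

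$$N_n^{\rm cr}=|p^{\rm L}p^{\rm R}|\;\frac{2\pi\eta_{\rm L}}{e^{2\pi\eta_{\rm L}}-1}\;\frac{2\pi\eta_{\rm R}}{e^{2\pi\eta_{\rm R}}-1}\;\big[1+O(\beta_{\rm L}+\beta_{\rm R}+\delta)\big].\tag{37}$$

The distribution integrated in Ref. [6] is the first factor alone. The two Gamow factors decrease with $\eta_j$, and they tend to one on the domain (6) if and only if $\beta_j^2/\delta\to0$.

For a symmetric field $\beta\sim E_c/E$, where $E_c=m^2/e$. The power law is therefore valid in the window $(E_c/E)^2\ll\delta\ll1$. It fails in the deeply critical regime $\delta\ll(E_c/E)^2$.

### 4.3 Inverse-cube field

For $E(x)=E(1+|x|/\xi_j)^{-3}$, criticality means $eE(\xi_{\rm L}+\xi_{\rm R})=4$. There $V=c/(\xi+r)^2$ with $c=eE\xi^3/2$. Put $w=c/(\xi+r)$ and $Q(w)=\sqrt wJ_\nu(w)$, so that $dw/dr=-V$ and $Q_{ww}=(2/V-1)Q$. The bounded threshold solutions are

$$(F_*,G_*)=(Q_w,\,-Q)\quad\text{Fermi},\qquad(F_*,G_*)=\Big(\frac Qw,\;\frac{Q-wQ_w}{2c}\Big)\quad\text{Bose}.$$

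With $\phi=F_*/F_*|_{r=0}$ and $\zeta=-G_*/F_*$, every constant in (24) is explicit. For a symmetric field,

$$N^{\rm cr}\propto\delta^{\,d/2+\sqrt{1+32(E_c/E)^2}}.\tag{38}$$

The exponent exceeds $1+d/2$ at every finite $E$.

## 5 Comparing with known limits

For strong short-range fields, take $U_*=f(x/\xi)$ with $\xi\to0$. By (17), $\phi_j\to1$ uniformly and $\zeta_j(0)\sim\int_0^\infty b_*dr$. For $d=4$, Eq. (26) then gives

$${\rm Im}\,S_{\rm eff}\simeq\frac{V_\perp T\,\delta^3}{96\pi}\quad\text{Fermi},\qquad{\rm Im}\,S_{\rm eff}\simeq\frac{V_\perp T\,\delta^3}{48\pi}\Big[\int(1-U_*^2)\,dx\Big]^{-2}\quad\text{Bose}.$$

These are Eqs. (13) and (12) of Ref. [8]. By (26), their proposed extension to $2<s<3$ cannot be the limit $\delta\to0$ at fixed field strength. It can describe an intermediate range, since $A\propto\xi$ and the exponent in (31) becomes large only for $\delta\ll\xi^{1/\theta}$. For the example $s=5/2$ examined there, this scale is $\xi^6$.

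For weak symmetric fields with $s=3$, dropping $1/4$ from $\nu^2$ turns (25) into Eq. (11) of Ref. [7]. For symmetric slow tails, $2A\delta^{-\theta}$ agrees with Eqs. (12) and (13) of that work. Replacing $\phi_j$ by its WKB approximation gives $\mathcal K=1$. Thus, for slow tails, the single constant $\mathcal K$ contains the whole correction to the semiclassical result as $\delta\to0$.

## 6 Concluding remarks

Near criticality, the interior of a potential step affects pair creation only through the tunneling action and one solution of the threshold equation on each side. This gave a necessary and sufficient condition for the universal law, the exact exponent for $|x|^{-3}$ tails, and the exact amplitude of essential scaling. For the inverse-square and inverse-cube fields, all constants are expressed through Bessel functions.

The factorization (18) and the criterion (26) hold for all steps of Sec. 2.1. The explicit laws require (19) or (27). They leave out irregular tails and tails for which $|x|^3E$ diverges too slowly, for example as $\ln|x|$. We have not considered steps that overshoot their asymptotic values, radiative corrections, or backreaction.

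## Appendix A. Passage through the turning point

We use the Liouville-Green method with error control [15]. On either side of $r_\epsilon$ put $\Phi=|\rho|^{1/4}F$ and $\chi=\big|\int_{r_\epsilon}^r\sqrt{|ab|}\,dr\big|$. Then

$$\Phi_{\chi\chi}=(-{\rm sgn}\,\rho+\psi)\Phi,\qquad\psi=-|\rho|^{-3/4}(a^{-1}\partial_r)^2|\rho|^{-1/4}.$$

By (8), on any interval in the tail,

$$\mathcal V\equiv\int|\psi|\,d\chi\lesssim\int\Big(\frac{|V''|}{|V-\epsilon|^{3/2}}+\frac{V'^2}{|V-\epsilon|^{5/2}}\Big)dr .\tag{A1}$$

If $\mathcal V\le1$, Gronwall's inequality shows that the transfer matrix of $(\Phi,\Phi_\chi)$ differs from the one with $\psi=0$ by $O(\mathcal V)$ where $\rho>0$. Where $\rho<0$ the difference is $O(\mathcal Ve^{\Delta\chi})$, with $\Delta\chi$ the length of the interval.

By (27), $|V'|$ changes by a bounded factor on $[r/2,2r]$. Therefore $(r^3|V'|)^{-1/2}\lesssim\omega(r)\to0$, and the length $l=|2V'(r_\epsilon)|^{-1/3}$ is $o(r_\epsilon)$. Fix large $R$ and $M$ and consider three regions.

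(a) For $R\le r\le r_\epsilon/2$ we have $V-\epsilon\ge V(r)-V(2r)\gtrsim r|V'|$. For $r\ge2r_\epsilon$ we have $\epsilon-V\ge V(r/2)-V(r)\gtrsim r|V'|$. These intervals contribute $O(\omega(R))$ to (A1).

(b) For $r_\epsilon/2\le r\le2r_\epsilon$ we have $|V-\epsilon|\gtrsim l^{-3}|r-r_\epsilon|$. The integrand in (A1) is then $O(l^{3/2}|r-r_\epsilon|^{-5/2})$. The part with $|r-r_\epsilon|\ge Ml$ contributes $O(M^{-3/2})$.

(c) For $|r-r_\epsilon|\le Ml$ put $X=(r_\epsilon-r)/l$. As $\delta\to0$, we have $a\to2$, $V'(r)/V'(r_\epsilon)\to1$ and $l^2ab\to X$ uniformly. The transfer matrix of $(\Phi,\Phi_\chi)$ from $X=-M$ to $X=M$ thus tends to that of the Airy equation $F_{XX}=XF$.

The function $\sqrt\pi|X|^{1/4}[{\rm Bi}(X)+i\,{\rm Ai}(X)]$ equals $e^{i(\chi+\pi/4)}$ at $X=-M$ and $e^\chi$ at $X=M$, with relative errors $O(M^{-3/2})$. The same holds for its $\chi$-derivative [13]. Together with the complex conjugate solution, this shows that the Airy transfer matrix has norm $O(e^\chi)$.

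By (9), $\Phi\sim\sqrt\tau\,e^{i\chi}$ at infinity, up to a constant phase. Propagating inwards through the three regions gives

$$|\Phi(R)|=\sqrt\tau\,e^{\chi(R)}\big[1+O(\omega(R))+O(M^{-3/2})+o(1)\big].$$

Letting $M\to\infty$ after $\delta\to0$ proves the formula used in Sec. 3.3.

## Appendix B. Integration over the Klein zone for power tails

For small $v\le v_1$, let $r(v)$ be the inverse of $V(r)$. Then $r(v)\sim(c/v)^{\theta+1/2}$, and this relation may be differentiated twice. With $\Lambda(t)=\sqrt{t(2\mu-t)}$,

$$S=-\alpha\int_\epsilon^{v_1}\Lambda(v-\epsilon)\,r'(v)\,dv+\tilde S,$$

where $\tilde S$, the contribution of a fixed finite interval, is smooth in $\epsilon$ and $\mu$. For $i=1,2$ it follows that

$$\partial_\epsilon^iS=\alpha\int_0^{v_1-\epsilon}\Lambda'(t)\,r^{(i)}(\epsilon+t)\,dt+O(1).$$

After rescaling the integration variable by $\epsilon$, dominated convergence reduces these expressions to Beta integrals:

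$$S_j\sim A_j\epsilon_j^{-\theta},\quad\partial_\epsilon S_j\sim-\theta A_j\epsilon_j^{-\theta-1},\quad\partial^2_\epsilon S_j\sim\theta(1+\theta)A_j\epsilon_j^{-\theta-2},\quad\partial_\mu S_j=O(S_j).\tag{B1}$$

Regard $\Sigma_\delta=\delta^\theta(S_{\rm L}+S_{\rm R})$ as a function of $u=u_{\rm L}$ and $\mathbf q^2$, and put

$$\Sigma=A_{\rm L}u^{-\theta}+A_{\rm R}(1-\mathbf q^2-u)^{-\theta}.$$

By (B1), $\Sigma_\delta/\Sigma\to1$ uniformly. Since $\partial\mu/\partial\mathbf q^2=O(\delta)$, the derivatives $\partial_u$, $\partial_u^2$ and $\partial_{\mathbf q^2}$ of $\Sigma_\delta$ converge to those of $\Sigma$, uniformly away from $u_j=0$. The function $\Sigma$ has a unique minimum, at $u=\hat u_{\rm L}$, $\mathbf q=0$, where

$$\Sigma=A,\qquad\partial_{\mathbf q^2}\Sigma=\theta A,\qquad\partial_u^2\Sigma=\frac{\theta(1+\theta)A}{\hat u_{\rm L}\hat u_{\rm R}}.$$

The complement of any neighborhood of this point makes an exponentially smaller contribution to the integral of $\exp(-2\delta^{-\theta}\Sigma_\delta)$.

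Inside the neighborhood, let $u_\delta$ minimize $\Sigma_\delta(u,0)$. By the mean value theorem,

$$\Sigma_\delta-\delta^\theta S_0=\tfrac12(u-u_\delta)^2\,\partial_u^2\Sigma_\delta+\mathbf q^2\,\partial_{\mathbf q^2}\Sigma_\delta,$$

with the derivatives taken at intermediate points. The integral is thus bounded above and below by Gaussian integrals, whose ratio tends to one as the neighborhood shrinks. Hence

$$\int e^{-2(S_{\rm L}+S_{\rm R})}du\,d\mathbf q\sim e^{-2S_0}\Big(\frac{\pi\delta^\theta}{2\theta A}\Big)^{d/2-1}\Big(\frac{\pi\delta^\theta\,\hat u_{\rm L}\hat u_{\rm R}}{\theta(1+\theta)A}\Big)^{1/2}.$$

With (5), (6) and (29), this proves (31).
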